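\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\cV}{\mathcal V}\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}\newcommand{\cB}{\mathcal B}
\newcommand{\CC}{\mathbb C}\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\begin{center}
{\Large\bf Higher-order singletons beyond characters:\\[4pt]
tensor products, glued currents and background fields}
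\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Flato--Fronsdal theorem for higher-order singletons is known as an identity of
characters. We determine the actual $\fo(d,2)$-module structure of the product of two
scalar singletons, for every $d\geq3$ and all orders $\ell,\ell'$, including the reducible
singletons of even dimensions. The product is the Flato--Fronsdal sum, except that finitely
many explicit pairs of summands are glued into indecomposable modules on which the Casimir
operator has a Jordan block. It is completely reducible if and only if $d>\ell+\ell'$ for
odd $d$, or $d\geq2(\ell+\ell')$ for even $d$. In particular, this proves the list of
exceptional dimensions conjectured by Brust and Hinterbichler. For three or more singletons
we obtain a sharp criterion of complete reducibility and, when the factors are irreducible,
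all indecomposable summands with their multiplicities. Finally, the proposal of Bekaert and
Grigoriev that the linearized background fields of the order-$\ell$ singleton form a direct
sum of higher-depth shadow fields is shown to be true in the completely reducible range and
false outside it.
\end{abstract}

\tableofcontents

\section{Introduction}

The spectrum of higher-spin gravity in $AdS_{d+1}$ is governed by the Flato--Fronsdal
theorem, according to which the bilinears of a free conformal scalar are organized into one
primary of each spin \cite{FF,Vas,Dolan}. Bekaert and Grigoriev \cite{BG} extended it to the
singleton of order $\ell$, \textit{i.e.} to the scalar of weight $\frac d2-\ell$ obeying
\begin{equation}
\Box^\ell\phi=0\,.
\end{equation}
Their Proposition~1 presents the square of this module as a direct sum of irreducible,
partially conserved currents of all spins and of depths $1,3,\ldots,2\ell-1$. It underlies
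their proposal for partially massless holography. Unequal orders and spinors were treated in
\cite{BBB}, higher-spin singletons in \cite{Basile}, and a de Sitter version for ordinary
singletons has appeared recently \cite{dS}.

These extensions rest on characters. For $\ell>1$ the singleton is not unitary and, as
pointed out in \cite{BBB}, a character cannot tell a direct sum from an extension. The
difference is real. Brust and Hinterbichler \cite{BH} found that for $\ell=2$ and $d=3,6$
some bilinears are neither primaries nor descendants (see also \cite{HZ}), and that the dual
bulk fields mix in a non-diagonalizable way \cite{BH2}. For general $\ell$ they conjectured
that such ``extended modules'' occur for
\begin{equation}\label{BHlist}
d=3,5,\ldots,2\ell-1\qquad\text{and}\qquad d=2\ell+2,\,2\ell+4,\ldots,4\ell-2\,,
\end{equation}
a list also quoted in \cite{GL}. For even $d\leq2\ell$ the singleton is itself reducible, and
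the theories analysed in \cite{BH} are those built on its finite-dimensional quotient.
Recombinations among cubic operators were observed for $\ell=2$ in \cite{PST}. A similar
failure of complete reducibility is known for $\mathfrak{sl}(2)$ Verma modules, see
\cite{KP}. We are not aware of a proof of \eqref{BHlist}, or of a description of the product
as a module for general $d$ and $\ell$.

The present paper gives this description for all $d\geq3$ and all pairs of orders. It
includes even $d\leq 2\ell$, where a phenomenon absent from \eqref{BHlist} takes place: the
(partially) conserved currents themselves are glued to other operators. We then treat any
number of singletons. As an application, we settle a statement on background fields which
was put forward without proof in Section~7.5 of \cite{BG}, and which gives the field content
of the conformal higher-spin gravities discussed in \cite{BBJ}.

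Technically, we regard a product of singletons as a module over the polynomial ring of
translations and compute its Koszul homology. Koszul complexes were used to count primaries
of the ordinary free scalar by de Mello Koch and Ramgoolam \cite{dMKR}. The homology yields
a filtration, whose extensions are then fixed by self-duality and by the known structure of
generalized Verma modules.

\bigskip

Section~\ref{sec:prel} recalls this structure and constructs the glued modules.
Sections~\ref{sec:two} and~\ref{sec:many} state the results for two and for several
singletons, with examples. Background fields are the subject of Section~\ref{sec:bg}. The
proofs of the two decomposition theorems are given in the appendices.

\section{Group theoretical preliminaries}\label{sec:prel}

\subsection{Generalized Verma $\fo(d,2)$-modules}

Let $d\geq3$ and $r=\lfloor d/2\rfloor$. The complexified algebra is spanned by
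$P_\mu,K_\mu,D$ and $\fo(d)$, with $[D,P_\mu]=P_\mu$ and
$[K_\mu,P_\nu]=2\delta_{\mu\nu}D+\text{rotations}$. Its quadratic Casimir operator is
\begin{equation}
C=D(D-d)+C_{\fo(d)}-P^\mu K_\mu\,.
\end{equation}
In all modules considered (apart from the spaces of fields in Section~\ref{sec:bg}), $D$ is
diagonalizable and bounded below, and its eigenspaces are finite-dimensional and carry
integer spins. Extensions are taken among such modules. A general reference is \cite{Hum}.

\medskip\noindent\textbf{Notations:}

\smallskip\noindent$\bullet$ A \emph{type} $\lambda=(\Delta,Y)$ is an irreducible module of
$\CC D\oplus\fo(d)$. A one-row diagram $Y$ is denoted by its length. The generalized Verma
module (Verma module, for short) is $\cV(\lambda)=\CC[P]\otimes\lambda$. Its maximal submodule
is $\rad\cV(\lambda)$ and its irreducible quotient is $\cD(\lambda)$.

\smallskip\noindent$\bullet$ The contragredient of $N$ is $N^\vee$. This duality is exact,
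commutes with tensor products and fixes the irreducible modules. One has
$\Ext^1(\cV(\lambda),\cV(\kappa)^\vee)=0$ for all $\lambda,\kappa$.

\smallskip\noindent$\bullet$ Every module is the direct sum of its components with a given
generalized infinitesimal character. We call them \emph{block components}. They have finite
length.

\smallskip\noindent$\bullet$ The Koszul homology is
$H_k(N)=\mathrm{Tor}^{\CC[P]}_k(N,\CC)$. Thus $H_0(N)=N/PN$ consists of the operators modulo
total derivatives. The homology of a block component contains only types belonging to that
block \cite{CO}. If $H_1(N)=0$, then $N$ has a \emph{Verma flag}: a filtration by increasing
$\Delta$ whose successive quotients are the $\cV(\lambda)$, with $\lambda$ running over
$H_0(N)$.

\smallskip\noindent$\bullet$ The words \emph{rank} and \emph{torsion} refer to the
$\CC[P]$-module structure.

\subsection{Catalogue of blocks}\label{sec:cat}

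Put $u=\Delta-\frac d2$ and $v_i=Y_i+\frac d2-i$ for $i=1,\ldots,r$. Two types lie in the same
block when their vectors $(u,v_1,\ldots,v_r)$ differ by a permutation and by sign changes (an
even number of them if $d$ is even). We only meet $\Delta\in\mathbb Z$ and, for odd $d$,
$\Delta\in\mathbb Z+\frac12$. The following facts are known \cite{Lep,BC,ES}; accounts for
physicists are \cite{STV,BT}.

\medskip\noindent\textbf{Simple blocks:} If $d$ is odd and $|u|\in\{0,v_1,\ldots,v_r\}$, or if
$d$ is even and $u=v_r=0$, the Verma modules of the block are irreducible.

\medskip\noindent\textbf{Short blocks:} If $d$ is odd and $u$ is a nonzero integer, or if $d$
is even and $|u|=|v_i|\neq0$ for some $i$, the block contains two Verma modules $\cV_\mp$,
with $\Delta=\frac d2\mp|u|$. The module $\cV_+$ is irreducible and $\rad\cV_-\cong\cV_+$.

\medskip\noindent\textbf{Regular blocks:} In the remaining cases the Verma modules, ordered by
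increasing $\Delta$, are $\cV_0,\ldots,\cV_d$, and $\cD_0$ is finite-dimensional. For even
$d$ there are two middle modules $\cV_r^\pm$, and we write $\cV_r=\cV_r^+\oplus\cV_r^-$,
$\cD_r=\cD_r^+\oplus\cD_r^-$. There is an exact sequence
\begin{equation}\label{BGG}
0\to\cV_d\to\cdots\to\cV_1\to\cV_0\to\cD_0\to0\,.
\end{equation}
With $\cD_{d+1}=0$, the composition factors are
\begin{equation}\label{comp}
\cV_j:\ \begin{cases}
\cD_j,\ \cD_{j+1} & \text{if $d$ is odd or $j>r$},\\
\cD_j,\ \cD_{j+1},\ \cD_{d-j},\ \cD_{d-j+1} & \text{if $d$ is even and $j<r$},
\end{cases}
\qquad \cV_r^\pm:\ \cD_r^\pm,\ \cD_{r+1}\,.
\end{equation}
Up to scale, the only nonzero homomorphisms between distinct Verma modules are the components
of \eqref{BGG} and, for even $d$, one map $\cV_{d-j}\to\cV_j$ for each $j<r$. Translation
functors give equivalences between regular blocks, sending $\cV_j$ to $\cV_j$.

The regular blocks met in the product of two singletons are labelled by integers
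$0\leq s<s'$, and
\begin{equation}\label{symblock}
\begin{gathered}
\cV_0=\cV(1-s',s)\,,\qquad \cV_1=\cV(1-s,s')\,,\\
\cV_{d-1}=\cV(d-1+s,s')\,,\qquad \cV_d=\cV(d-1+s',s)\,.
\end{gathered}
\end{equation}
Here $\cD_0$ is the $\fo(d+2)$-module with Young diagram $(s'-1,s)$, and $\cD_{d-1}$ is the
current of spin $s'$ and depth $s'-s$. For $d\geq4$ the lowest weight of $\cV_2$ is
$\Delta=2$.

\medskip\noindent\textbf{Higher-order singletons:} The singleton of order $\ell\geq1$ is
\begin{equation}
\cR_\ell=\cV(\tfrac d2-\ell,0)\big/\cV(\tfrac d2+\ell,0)\cong\CC[p]\big/\big((p^2)^\ell\big)\,.
\end{equation}
It is irreducible unless $d$ is even and $\ell\geq\frac d2$. In that case it is $\cV_0/\cV_d$
in a regular block. It then has an infinite-dimensional irreducible submodule
$\cR^\circ_\ell=\cD_1$, with quotient $\cF_\ell=\cD_0$, the traceless symmetric
$\fo(d+2)$-tensor of rank $\ell-\frac d2$. When $\cR_\ell$ is irreducible we set
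$\cR^\circ_\ell=\cR_\ell$ and $\cF_\ell=0$.

\subsection{Glued modules}

The next construction is the collision of two multiplets familiar from logarithmic conformal
field theory (see \textit{e.g.} \cite{HPV}). Here $D$ stays diagonal and the Jordan block
appears in $C$.

\begin{lemma}\label{lem:E}
Let $\varphi:\cV'=\cV(\Delta',Y')\to\cV=\cV(\Delta,Y)$ be a nonzero homomorphism with
$\Delta'>\Delta$, viewed as a matrix of polynomials in $P$. Modify the action on
$\cV\oplus\cV'$ by adding to $K_\mu$ the map $2\,\partial\varphi/\partial P^\mu:\cV'\to\cV$.
The result is an indecomposable module $\cE(\cV,\cV')$, with submodule $\cV$ and quotient
$\cV'$, on which
\begin{equation}\label{Jordan}
C=c+2(\Delta-\Delta')\,\varphi\,,
\end{equation}
where $c$ is the common eigenvalue of $C$ on $\cV$ and $\cV'$.
\end{lemma}

\begin{proof}
On the fixed space $\CC[P]\otimes Y$, the action $\rho_\epsilon$ of weight $\Delta+\epsilon$
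is $\rho_0+\epsilon\tau$. Here $\tau(D)=1$, $\tau(K_\mu)=2\,\partial/\partial P^\mu$, and
$\tau$ vanishes on the other generators. The same holds for $\rho'_\epsilon$. Conjugate
$\rho_\epsilon\oplus\rho'_\epsilon$ by
$\left(\begin{smallmatrix}1&\varphi/\epsilon\\0&1\end{smallmatrix}\right)$. The off-diagonal
entry becomes
$(\rho_\epsilon\varphi-\varphi\rho'_\epsilon)/\epsilon=\tau\varphi-\varphi\tau$, so the limit
$\epsilon\to0$ exists and is the stated action. The two eigenvalues of $C$ differ by
$2\epsilon(\Delta-\Delta')$, which gives \eqref{Jordan}. Finally, $H_0(\cE)$ consists of two
types. If $\cE$ were decomposable, each summand would be a quotient of a Verma module, and $C$
would be diagonalizable.
\end{proof}

\begin{lemma}\label{lem:ext}
One has $\Ext^1(\cV(\lambda),\cD(\kappa))\cong\Hom(\rad\cV(\kappa),\cV(\lambda)^\vee)$. The
dimension of this space is at most the multiplicity of $\cD(\lambda)$ in $\rad\cV(\kappa)$.
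\end{lemma}

\begin{proof}
By duality the left-hand side is $\Ext^1(\cD(\kappa),\cV(\lambda)^\vee)$. Apply
$\Hom(\,\cdot\,,\cV(\lambda)^\vee)$ to
$0\to\rad\cV(\kappa)\to\cV(\kappa)\to\cD(\kappa)\to0$. Every map
$\cV(\kappa)\to\cV(\lambda)^\vee$ kills the radical, and
$\Ext^1(\cV(\kappa),\cV(\lambda)^\vee)=0$. This gives the isomorphism. The bound holds because
$\cV(\lambda)^\vee$ has the simple socle $\cD(\lambda)$, and so embeds in its injective hull.
\end{proof}

Applying Lemma~\ref{lem:ext} to the composition factors of $\cV_-$ and $\cV_0$ gives
\begin{equation}\label{unique}
\dim\Ext^1(\cV_+,\cV_-)\leq1\,,\qquad
\Ext^1(\cV_1,\cV_0)\hookrightarrow\Ext^1(\cV_1,\cD_0)\,,\qquad
\dim\Ext^1(\cV_1,\cD_0)\leq1\,.
\end{equation}
Hence $\cE(\cV_-,\cV_+)$ and $\cE(\cV_0,\cV_1)$ are the only non-split extensions with these
constituents.

\section{Flato--Fronsdal theorem for modules}\label{sec:two}

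\subsection{The decomposition}

Fix $\ell,\ell'\geq1$ and introduce the set of depths
\begin{equation}
I=\{\,|\ell-\ell'|+1,\ |\ell-\ell'|+3,\ \ldots,\ \ell+\ell'-1\,\}\,.
\end{equation}
For $s\geq0$ and $t\geq1$ let
\begin{equation}
\cJ(s,t)=\begin{cases}
\cV(d+s-t-1,s)\big/\cV(d+s-1,s-t) & \text{if } t\leq s\,,\\
\cV(d+s-t-1,s) & \text{if } t>s\,.
\end{cases}
\end{equation}
The first line is the irreducible partially conserved current. The result of \cite{BG,BBB} is
that $\cR_\ell\otimes\cR_{\ell'}$ has the character of
\begin{equation}\label{naive}
\bigoplus_{s\geq0}\ \bigoplus_{t\in I}\ \cJ(s,t)\,.
\end{equation}

\begin{prop}\label{prop:two}
For all $d\geq3$ and $\ell,\ell'\geq1$, the module $\cR_\ell\otimes\cR_{\ell'}$ is isomorphic
to the sum obtained from \eqref{naive} by the following replacements. They concern finitely
many disjoint pairs of summands.
\begin{itemize}
\item[\rm(A)] \emph{Equal spins.} Let $t>t'$ belong to $I$ and satisfy $t+t'=2s+d-2$ (so that
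$d$ is even). Put
\[
\cE=\cE\big(\cV(d+s-t-1,s),\,\cV(d+s-t'-1,s)\big)\,.
\]
If $t'>s$, then $\cJ(s,t)\oplus\cJ(s,t')$ is replaced by $\cE$. If $t'\leq s$, then $\cE$ has
a unique submodule isomorphic to $\cV(d+s-1,s-t')$, and $\cJ(s,t)\oplus\cJ(s,t')$ is replaced
by the quotient $\cG$ of $\cE$ by this submodule.
\item[\rm(B)] \emph{Equal depths.} Let $t\in I$ and $s<s'$ satisfy $s+s'=t-d+2$ and
$s'-s\notin I$. Then $\cJ(s,t)\oplus\cJ(s',t)$ is replaced by
\[
\cE\big(\cV(1-s',s),\,\cV(1-s,s')\big)\,.
\]
\end{itemize}
All the resulting summands are indecomposable. On each glued summand $C$ has Jordan blocks of
size two. An unpaired $\cJ(s,t)$ is reducible if and only if $d$ is even and
$d+s-t-1<\frac d2$.
\end{prop}

The proof is given in Appendix~\ref{app:two}. The composition factors of all summands can be
read from Section~\ref{sec:cat}.

\subsection{Consequences}

\begin{cor}\label{cor:crit}
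The module $\cR_\ell\otimes\cR_{\ell'}$ is completely reducible if and only if
\begin{equation}\label{crit}
d>\ell+\ell'\quad(d\ \text{odd})\,,\qquad\qquad d\geq2(\ell+\ell')\quad(d\ \text{even})\,.
\end{equation}
It is then isomorphic to \eqref{naive}. For $\ell=\ell'$, a glued pair is present whenever
\eqref{crit} fails.
\end{cor}

\begin{proof}
For odd $d$, rule (A) never applies, and the condition $s'-s\notin I$ in (B) holds
automatically by parity. A pair therefore exists if and only if $I$ contains some
$t\geq d-1$. Now let $d$ be even. The lowest weight of the product is $d-\ell-\ell'$, and
every pair has a member with $\Delta<\frac d2$. If $d-\ell-\ell'\geq\frac d2$, there is no
pair and all summands are irreducible. Otherwise $\cJ(0,\ell+\ell'-1)$ is paired or reducible.
If $\ell=\ell'$ and $d\leq4\ell-2$, rule (A) applies with $t=2\ell-1$, $t'=2\ell-3$ and
$s=2\ell-1-\frac d2$.
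\end{proof}

For $\ell=\ell'$ and an irreducible singleton, the dimensions violating \eqref{crit} are
exactly \eqref{BHlist}. Proposition~1 of \cite{BG} thus holds as an isomorphism of modules in
all other dimensions where the singleton is irreducible, and fails in those of \eqref{BHlist}.

\begin{cor}\label{cor:prim}
Let $t\in I$ and $t\leq s$. The current of spin $s$ and depth $t$ can be made primary by
adding total derivatives, except when $d$ is even and $2s+d-1-t\leq\ell+\ell'$. In that case
it cannot.
\end{cor}

\begin{proof}
The exceptional condition says that $\cJ(s,t)$ is the second member of a pair (A). Otherwise
it is a direct summand. If both generators of $\cG$ could be chosen primary, $C$ would be
diagonalizable on $\cG$.
\end{proof}

For $\ell=\ell'$ and $t=1$, the conserved current of spin $s$ is therefore obstructed exactly
when $d$ is even and $\ell\geq\frac d2+s-1$. For $s=2$ this agrees with the known poles of the
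improved stress tensor at even $d<2\ell$ \cite{SVZ}.

\medskip\noindent\textbf{Example:} Take $\ell=\ell'=2$, so that $I=\{1,3\}$. A pair exists
only for $d=3,4,6$, and it is unique in each case. For $d=3$ one gets
$\cE(\cV(-1,0),\cV(1,2))$ and for $d=6$ one gets $\cE(\cV(2,0),\cV(4,0))$. These are the two
cases worked out in \cite{BH}.

For $d=4$ the field has weight zero, and rule (A) glues the two vectors
\begin{equation}
A_\nu=\bar\phi\,\partial_\nu\phi-(\phi\leftrightarrow\bar\phi)\,,\qquad
J_\nu=\bar\phi\,\partial_\nu\Box\phi-\partial_\nu\bar\phi\,\Box\phi-(\phi\leftrightarrow\bar\phi)\,,
\end{equation}
of which the second is the Noether current. This can be checked directly. From
$K_\mu\partial_\nu\phi=0$, $K_\mu\Box\phi=-4\partial_\mu\phi$ and
$K_\mu\partial_\nu\Box\phi=4\delta_{\mu\nu}\Box\phi-4\partial_\mu\partial_\nu\phi$ one finds
\begin{equation}
K_\mu J_\nu=4\,(\delta_{\mu\nu}\,\partial\cdot A-\partial_\mu A_\nu)\,,\qquad
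C\,A_\nu=0\,,\qquad C\,J_\nu=4\,(\Box A_\nu-\partial_\nu\,\partial\cdot A)\neq0\,.
\end{equation}
The nilpotent part of the Casimir operator is the Maxwell operator.

\section{Products of three or more singletons}\label{sec:many}

Let $n\geq3$ and
\begin{equation}
\cM_n=\cR_{\ell_1}\otimes\cdots\otimes\cR_{\ell_n}\,,\qquad
\Delta_0=\tfrac{nd}2-\textstyle\sum_i\ell_i\,.
\end{equation}
Define integers $m(\Delta,Y)$ by expanding in $\fo(d)$ characters, with $g\in SO(d)$:
\begin{equation}\label{mult}
\frac{q^{\Delta_0}\prod_{i=1}^n(1-q^{2\ell_i})}{\det(1-qg)^{\,n-1}}
=\sum_{\Delta,Y}m(\Delta,Y)\,q^\Delta\,\chi_Y(g)\,.
\end{equation}

\begin{prop}\label{prop:many1}
The module $\cM_n$ has a Verma flag with multiplicities $m(\Delta,Y)$. In particular, no
partially conserved current is a direct summand. It is completely reducible if and only if
\begin{equation}
\Delta_0\geq d-1\quad(\Delta_0\in\mathbb Z)\,,\qquad\qquad
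\Delta_0\geq\tfrac d2\quad(\Delta_0\in\mathbb Z+\tfrac12)\,.
\end{equation}
If $\Delta_0$ is an integer smaller than $d-1$, infinitely many block components fail to be
completely reducible.
\end{prop}

To describe the summands, recall that for each type $\lambda$ there is a unique indecomposable
self-dual module $\cT(\lambda)$ with a Verma flag starting with $\cV(\lambda)$. It is called a
tilting module. Every self-dual module with a Verma flag is a direct sum of tilting modules
\cite{CI,Soe}. In each block we label the $\cT(\lambda)$ and the $m(\lambda)$ like the Verma
modules. In a regular block we set
\begin{equation}
\sigma_j=m_j-m_{j-1}+\cdots+(-1)^jm_0\,,\qquad\sigma_{-1}=0\,,
\end{equation}
where $m_r=m_r^++m_r^-$ for even $d$.

\begin{prop}\label{prop:many2}
Suppose that all the $\cR_{\ell_i}$ are irreducible, \textit{i.e.} that $d$ is odd or that all
$\ell_i<\frac d2$. Then $\cM_n$ is the direct sum of the following modules (with
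$\cV_{d+1}=0$).
\begin{center}
\begin{tabular}{llll}
block & summand & Verma flag & multiplicity\\ \hline
simple & $\cV(\lambda)$ & $\cV(\lambda)$ & $m(\lambda)$\\[2pt]
short & $\cT_-$ & $\cV_-,\cV_+$ & $m_-$\\
 & $\cT_+$ & $\cV_+$ & $m_+-m_-$\\[2pt]
regular, $d$ odd & $\cT_j$ & $\cV_j,\cV_{j+1}$ & $\sigma_j$\\[2pt]
regular, $d$ even & $\cT_j$, $j<r-1$ & $\cV_j,\cV_{j+1},\cV_{d-j-1},\cV_{d-j}$ & $\sigma_j$\\
 & $\cT_{r-1}$ & $\cV_{r-1},\cV_r^+,\cV_r^-,\cV_{r+1}$ & $\sigma_{r-1}$\\
 & $\cT_r^\pm$ & $\cV_r^\pm,\cV_{r+1}$ & $m_r^\pm-\sigma_{r-1}$\\
 & $\cT_j$, $j>r$ & $\cV_j,\cV_{j+1}$ & $\sigma_j-\sigma_{d-1-j}$
\end{tabular}
\end{center}
\end{prop}

Both propositions are proved in Appendix~\ref{app:many}.

\medskip\noindent\textbf{Example:} Take three singletons of order two in $d=6$, so that
$\Delta_0=3$. In the block \eqref{symblock} with $(s,s')=(0,2)$, only $\cV_5=\cV(5,2)$ and
$\cV_6=\cV(7,0)$ occur in \eqref{mult}, because every type there has $\Delta\geq3+\sum_i|Y_i|$.
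Two momenta form three traceless quadratic tensors, so $m_5=3$. They form six quartic scalars,
three of which are removed by the field equations, so $m_6=3$. The block component is
therefore $3\,\cT_5$. The three spin-two operators have the weight of a current of depth two,
but none of them is partially conserved, and each is glued to a scalar.

\section{Background fields for higher-order singletons}\label{sec:bg}

Let $\Diff$ be the algebra of linear differential operators with smooth coefficients on
$\mathbb R^d$. A linearized background field for a complex singleton is a perturbation
$\Psi\in\Diff$ of the constraint $\Box^\ell$, modulo
$\delta\Psi=[\Box^\ell,\varepsilon]+\chi\,\Box^\ell$ with $\varepsilon,\chi\in\Diff$. This is
the definition of Section~7.2 of \cite{BG}, applied to the single constraint $\Box^\ell$. The
inequivalent backgrounds form the space
\begin{equation}
\cB_\ell=\Diff\big/\big(\Box^\ell\Diff+\Diff\Box^\ell\big)\,,
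\end{equation}
on which $\fo(d,2)$ acts through the coupling $\int\bar\phi\,\Psi\phi$.

Let $\cS(s,t)$ be the space of shadow fields of spin $s$ and depth $t$. These are traceless
symmetric tensors of rank $s$ and weight $1+t-s$. For $t\leq s$ they are taken modulo the
traceless $t$-th symmetrized gradient of a parameter of rank $s-t$. It was proposed in
\cite{BG} that the backgrounds are the multiplet of such fields with $t=1,3,\ldots,2\ell-1$.

\begin{prop}\label{prop:bg}
If $d$ is odd and $d>2\ell$, or if $d$ is even and $d\geq4\ell$, there is a conformally
covariant isomorphism, given in both directions by differential operators,
\begin{equation}\label{shadows}
\cB_\ell\cong\bigoplus_{s\geq0}\ \bigoplus_{k=1}^{\ell}\ \cS(s,2k-1)\,.
\end{equation}
In all other dimensions $d\geq3$ the Casimir operator is not diagonalizable on $\cB_\ell$, and
no covariant isomorphism \eqref{shadows} exists.
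\end{prop}

\begin{proof}
To a module $N$ we associate its sources modulo total derivatives,
\begin{equation}
\cS(N)=\big(C^\infty(\mathbb R^d)\otimes N\big)\Big/\textstyle\sum_\mu(\partial_\mu+P_\mu)
\big(C^\infty(\mathbb R^d)\otimes N\big)\,.
\end{equation}
The class of $h\otimes\mathcal O$ stands for $\int h(x)\,\mathcal O(x)$. An element $\xi$ of
$\fo(d,2)$ acts pointwise by $e^{-x\cdot\mathrm{ad}P}\xi$. This commutes with
$\partial_\mu+P_\mu$ and is the usual transformation law of $\mathcal O(x)$. The functor $\cS$
is right exact and commutes with direct sums. Since $C$ is $\mathrm{Ad}$-invariant, it acts on
$\cS(N)$ through its action on $N$.

Integrating by parts identifies $\cS(\cV(\Delta,s))$ with the traceless symmetric tensors of
weight $d-\Delta$, and turns a homomorphism into the formal adjoint of the corresponding
differential operator. Right exactness then gives $\cS(\cJ(s,t))=\cS(s,t)$. Likewise, a source
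for two off-shell fields can be written in a unique way as $\int\bar\phi\,\Psi\phi$, and the
two field equations generate $\Box^\ell\Diff+\Diff\Box^\ell$. Hence
$\cS(\cR_\ell\otimes\cR_\ell)=\cB_\ell$. The first claim now follows from
Corollary~\ref{cor:crit}, because module maps are $\CC[P]$-linear and so induce differential
operators.

In the other dimensions, $\cR_\ell\otimes\cR_\ell$ has a glued direct summand $N$, with a
Verma submodule $\cV$ and a quotient $\cJ$ as in Proposition~\ref{prop:two}. By
\eqref{Jordan}, $C-c$ acts on $\cS(N)$ as a nonzero multiple of the composite
\[
\cS(N)\longrightarrow\cS(\cJ)\xrightarrow{\ \cS(\varphi)\ }\cS(\cV)\longrightarrow\cS(N)\,.
\]
The first map is onto. The second is a nonzero differential operator with constant
coefficients, so its image is infinite-dimensional. The kernel of the third is a quotient of
$\mathrm{Tor}_1^{\CC[P]}(C^\infty,\cJ)$. This space vanishes if $\cJ$ is a Verma module.
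Otherwise it is the space of higher-depth conformal Killing tensors, which is
finite-dimensional \cite{BG}. Thus $C-c\neq0$ and $(C-c)^2=0$ on $\cS(N)$, whereas $C$ is a
scalar on each $\cS(s,t)$.
\end{proof}

For a summand $\cG$, the map $\cS(\varphi)$ is the conformally covariant wave operator of a
higher-depth shadow field, \textit{i.e.} the Fradkin--Tseytlin operator of \cite{BG}. The
Casimir operator sends the gauge field to the left-hand side of its own Fradkin--Tseytlin
equation, which sits in the slot of another background field of the same spin.

\section{Conclusion}

The product of two higher-order scalar singletons has been decomposed into indecomposable
modules for all $d\geq3$ and all orders. It differs from the sum suggested by its character
only through the two gluing rules of Proposition~\ref{prop:two}. These rules give the exact
range in which the generalized Flato--Fronsdal theorem holds for modules, the exact range in
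which the currents are primary, and the exact range in which the background fields split into
shadow fields. With three or more factors there are no short current multiplets among the
summands, and for irreducible singletons the product is an explicit sum of tilting modules.

Two cases are not covered. For three or more factors of which at least one is reducible, we
have the Verma multiplicities and the criterion of complete reducibility, but not the list of
indecomposable summands. Spinor singletons have not been considered. On the bulk side, one
expects each glued pair to appear as a non-diagonalizable mixing of two fields, as found for
$\ell=2$ in \cite{BH2}. We have not derived this from the bulk equations.

\appendix

\section{Proof for two singletons}\label{app:two}

Write $\cM=\cR_\ell\otimes\cR_{\ell'}$. As a $\CC[P]$-module,
\begin{equation}
\cM=\CC[p,p']\big/\big((p^2)^\ell,(p'^2)^{\ell'}\big)\,,\qquad P=p+p'\,.
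\end{equation}
The types $(\Delta,s)$ will be labelled by $(u,v)=(\Delta-\frac d2,\,s+\frac d2-1)$.

\subsection{Koszul homology}

\begin{lemma}\label{lem:kos}
The module $\cM$ is torsion-free. The space $H_0(\cM)$ contains once each type $(u,v)$ with
$v-u\in I$, the space $H_1(\cM)$ contains once each type with $u-v\in I$, and there is no
other homology.
\end{lemma}

\begin{proof}
The ring $\cM$ is a complete intersection, so it has no embedded primes. Its only associated
prime is the ideal of the product of two null cones, which is irreducible for $d\geq3$. Every
complex vector is a sum of two null vectors, so no nonzero polynomial in $P$ lies in this
prime. Hence $\cM$ is torsion-free.

The Koszul complex of the two relations is a resolution of $\cM$ by free $\CC[P]$-modules.
Setting $P=0$ gives the Koszul complex of $(p^2)^\ell$ and $(p^2)^{\ell'}$ over $\CC[p]$. Say
$\ell\leq\ell'$, so that the second element is a multiple of the first. The homology is then
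$\CC[p]/((p^2)^\ell)$ in degree zero, and a copy of it with weights raised by $2\ell'$ in
degree one. This ring is spanned by the $(p^2)^jh_s(p)$, with $0\leq j<\ell$ and $h_s$
harmonic of degree $s$. In $H_0$ such an element has $\Delta=d-\ell-\ell'+s+2j$, so that
$v-u=\ell+\ell'-1-2j$. In $H_1$ it has $u-v=\ell'-\ell+1+2j$.
\end{proof}

Two types $(u,v)$ lie in the same block if and only if they have the same unordered pair
$\{|u|,v\}=\{a,b\}$, where $a\leq b$ lie in $\frac d2+\mathbb Z$. The block is regular if and
only if $\frac d2-1\leq a<b$. It is then \eqref{symblock}, with $a=s+\frac d2-1$ and
$b=s'+\frac d2-1$. Let $X$ be the corresponding block component of $\cM$ and put
$t_\pm=b\pm a$. By Lemma~\ref{lem:kos} its homology is as follows.
\begin{itemize}
\item In a non-regular block, $H_1(X)=0$. The space $H_0(X)$ contains $(-a,b)$ if $t_+\in I$
and $(a,b)$ if $t_-\in I$. These two types coincide if $a=0$.
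\item In a regular block, let $\lambda_j$ be the lowest type of $\cV_j$. If $t_+\in I$, then
$H_0(X)$ contains $\lambda_0=(-b,a)$ and $\lambda_1=(-a,b)$. If $t_-\in I$, then $H_0(X)$
contains $\lambda_{d-1}=(a,b)$ and $H_1(X)$ contains $\lambda_d=(b,a)$.
\end{itemize}
If both $t_+$ and $t_-$ belong to $I$, then $2a$ is even and $2a\leq2\min(\ell,\ell')-2$. In
particular $d$ is even, and if the block is regular both singletons are reducible.

\subsection{Finite-dimensional quotients and the self-dual part}

\begin{lemma}\label{lem:fin}
In a regular block, $X$ has the quotient $\cD_0$ if and only if $t_+,t_-\in I$. In that case
$\cD_0$ occurs once in $\cF_\ell\otimes\cF_{\ell'}$.
\end{lemma}

\begin{proof}
No nonzero vector of $\cR^\circ_\ell$ is killed by all the $P_\mu$. Indeed, the vectors on
which $P$ is nilpotent form a submodule, while $\cR^\circ_\ell$ is irreducible,
infinite-dimensional and finitely generated over $\CC[P]$. The same property holds for
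$\cR^\circ_\ell\otimes N$ with any module $N$, as one sees from the component of lowest weight
in the second factor. So $\cR^\circ_\ell\otimes\cR_{\ell'}^\vee$ has no finite-dimensional
submodule, and $\cR^\circ_\ell\otimes\cR_{\ell'}$ has no finite-dimensional quotient. The same
is true with $\ell\leftrightarrow\ell'$. Every map $\cM\to\cD_0$ therefore factors through
$\cF_\ell\otimes\cF_{\ell'}$.

If this product is nonzero, it contains once each two-row diagram $(y_1,y_2)$ with
$y_1+y_2\leq\ell+\ell'-d$, $y_1-y_2\geq|\ell-\ell'|$ and $y_1+y_2\equiv\ell+\ell'-d$ modulo
two, and nothing else. This is the standard product of two traceless symmetric tensors. For
$(y_1,y_2)=(s'-1,s)$ one has $y_1+y_2=t_+-d+1$ and $y_1-y_2=t_--1$, so the conditions read
$t_\pm\in I$.
\end{proof}

Let $Z\subset X$ be the block component of $\cR^\circ_\ell\otimes\cR^\circ_{\ell'}$. It is
self-dual, because both factors are irreducible.

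\begin{lemma}\label{lem:Z}
Suppose that $t_+,t_-\in I$ and $a>0$. If the block is not regular, then $Z=X$. If it is
regular, the composition factors of $X/Z$ are $\cD_0,\cD_1,\cD_1$.
\end{lemma}

\begin{proof}
The character of $X/Z$ is the part of
\[
\ch(\cF_\ell\otimes\cR_{\ell'})+\ch(\cR_\ell\otimes\cF_{\ell'})-\ch(\cF_\ell\otimes\cF_{\ell'})
\]
lying in the block. The module $\cF_\ell$ contains once each spin $j$ at each weight $k$ such
that $\ell-\frac d2-j-|k|$ is even and non-negative. This set is symmetric under $k\to-k$.
Writing $w=\ell'+k$ and $v=j+\frac d2-1$, and labelling Verma modules by $[u,v]$, we get
\begin{equation}
\ch(\cF_\ell\otimes\cR_{\ell'})=\sum_{w,v}\big(\ch\cV[-w,v]-\ch\cV[w,v]\big)\,.
\end{equation}
The sum runs over $v\geq\frac d2-1$ and over those $w$ for which $v+w\leq\ell+\ell'-1$,
$v-w\leq\ell-\ell'-1$ and $v+w\equiv\ell+\ell'-1$ modulo two.

In our block the candidates are $(w,v)=(\pm a,b)$ and $(\pm b,a)$. Three of them have
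$v-w\in\{t_+,t_-\}$, and are excluded because $t_\pm>|\ell-\ell'|$. The last one,
$(w,v)=(b,a)$, occurs if and only if the block is regular. It contributes
$\ch\cV_0-\ch\cV_d=\ch\cD_0+\ch\cD_1$. The same holds with $\ell\leftrightarrow\ell'$. Finally,
$\cF_\ell\otimes\cF_{\ell'}$ contributes $\ch\cD_0$ in the regular case, by
Lemma~\ref{lem:fin}, and nothing otherwise.
\end{proof}

\subsection{Blocks with one or two generators}

\noindent\textbf{One generator.} If $H_0(X)$ is a single type and $H_1(X)=0$, then $X$ is a
Verma module. In a regular block with $t_-\in I$ and $t_+\notin I$, $X$ is a quotient of
$\cV_{d-1}$ with $H_1\neq0$, so $X=\cD_{d-1}$. In both cases $X$ is an unpaired $\cJ(s,t)$.

\medskip\noindent\textbf{Two generators, non-regular block.} Here $t_\pm\in I$, $d$ is even
and $1\leq a\leq\frac d2-2$. The block is short and $X$ is an extension of $\cV_+$ by $\cV_-$.
By Lemma~\ref{lem:Z}, $X$ is self-dual. The direct sum $\cV_-\oplus\cV_+$ is not self-dual,
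since it has $\cV_-/\cV_+$ as a quotient but not as a submodule. By \eqref{unique},
$X\cong\cE(\cV_-,\cV_+)$. This is rule (A) with $t'>s$.

\medskip\noindent\textbf{Two generators, regular block.} Here $t_+\in I$ and $t_-\notin I$, so
$X$ is an extension of $\cV_1$ by $\cV_0$. By Lemma~\ref{lem:fin} it has no quotient $\cD_0$,
so it does not split. By \eqref{unique}, $X\cong\cE(\cV_0,\cV_1)$. This is rule (B).

\subsection{Blocks with three generators}

There remains a regular block with $t_\pm\in I$ and even $d\geq4$. We must show that
$X\cong\cV_0\oplus\cG$, where $\cG=\cE/\cV_d$ and $\cE=\cE(\cV_1,\cV_{d-1})$. This is rule (A)
with $t'\leq s$, applied to the spin $s'$ of \eqref{symblock}.

We shall use repeatedly that
\begin{equation}\label{nohom}
\Hom(\cV_d,\cV_1)=0\,,\qquad\Hom(\cV_{d-1},\cV_0)=0\,.
\end{equation}
Thus the image of $\cV_{d-1}\to\cV_1$ is $\cD_{d-1}$. It lies in the kernel of
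$f:\cV_1\to\cV_0$, which is the image of $\cV_2$. Next, $\cV_0$ and $\cV_d$ have the same rank,
and so do $\cV_1$ and $\cV_{d-1}$. By \eqref{comp}, the modules $\cD_0$, $\cD_1$ and $\cD_2$
have rank zero, \textit{i.e.} they are torsion. Consequently every proper quotient of $\cV_0$
is torsion.

\medskip\noindent\textbf{Step 1: $X$ is an extension of $\cD_{d-1}$ by $\cV_0\oplus\cV_1$.}
The lowest component of $X$ generates a torsion-free quotient of $\cV_0$, hence a copy of
$\cV_0$. The long exact sequence of homology gives
$H_0(X/\cV_0)=\lambda_1\oplus\lambda_{d-1}$ and $H_1(X/\cV_0)=\lambda_d$. Let $U$ be the image
of $\cV_1$ in $X/\cV_0$ and let $Q$ be the quotient by $U$. Then $Q$ is $\cV_{d-1}$ or
$\cD_{d-1}$, so $H_2(Q)=0$, and we have an exact sequence
\[
0\to H_1(U)\to\lambda_d\to H_1(Q)\to0\,.
\]
Now $H_1(U)$ is the space of generators of the kernel of $\cV_1\to U$. If it were nonzero,
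there would be a nonzero map $\cV_d\to\cV_1$, contradicting \eqref{nohom}. Hence $U=\cV_1$ and
$Q=\cD_{d-1}$.

The preimage $W\subset X$ of $U$ is an extension of $\cV_1$ by $\cV_0$. By
Lemma~\ref{lem:fin}, the map $\cV_0\to\cD_0$ extends to $X$, and so to $W$. The class of $W$
therefore vanishes in $\Ext^1(\cV_1,\cD_0)$, and \eqref{unique} gives
$W\cong\cV_0\oplus\cV_1$.

\medskip\noindent\textbf{Step 2: $\cV_1$ is not a quotient of $X$.}
By Step~1, Lemma~\ref{lem:Z} and \eqref{comp}, the composition factors of $Z$ are $\cD_2$, two
copies of $\cD_{d-1}$ and two copies of $\cD_d$. A surjection $X\to\cV_1$ would therefore map
$Z$ onto $\rad\cV_1$. The quotient $\rad\cV_1/\cD_{d-1}$ has factors $\cD_2$ and $\cD_d$.
These have no extensions with each other, by Lemma~\ref{lem:ext} and duality, because
$\cD_d=\cV_d$ is not a factor of $\cV_2$. So $Z$ would have the quotient $\cD_2$. Being
self-dual, it would have the submodule $\cD_2$, which is impossible in a torsion-free module.

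\medskip\noindent\textbf{Step 3: the extension class.}
We apply Lemma~\ref{lem:ext} with $\lambda=\lambda_{d-1}$. By \eqref{comp},
$\Ext^1(\cV_{d-1},\cD_j)=0$ for $j=0,\,d-1,\,d$. It also vanishes for $j=1$. Indeed, a nonzero
map $\rad\cV_1\to\cV_{d-1}^\vee$ cannot kill the unique factor $\cD_{d-1}$. But this factor
lies in the image of $\cV_2$, which is generated at a weight below those of $\cV_{d-1}^\vee$.
For $j=2$ the dimension is at most one if $d\geq6$. Hence
\begin{equation}\label{ext2}
\Ext^1(\cV_{d-1},\cV_0)=0\,,\qquad\dim\Ext^1(\cV_{d-1},\cV_1)\leq1\,.
\end{equation}
For $d=4$, each of $\cD_2^\pm$ may contribute one dimension. They are exchanged by a
reflection in $O(4)$, so the second bound holds for reflection-invariant classes. Only such
classes occur below. The module $\cM$ carries an action of $O(4)$ under which its homology
consists of true tensors. The map $\varphi$ defining $\cE$ is $O(4)$-equivariant, because no
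pseudoscalar can be formed from $P$ and two polarization vectors.

Pull back the extension of Step~1 along $\cV_{d-1}\to\cD_{d-1}$. By \eqref{ext2} and
Lemma~\ref{lem:E}, the result is $\cV_0\oplus\cV_1\oplus\cV_{d-1}$ or $\cV_0\oplus\cE$, and
$X$ is its quotient by a copy of $\cV_d$. In the first case \eqref{nohom} shows that the
projection to $\cV_1$ descends to $X$, contradicting Step~2. Therefore
\begin{equation}\label{XE}
X\cong(\cV_0\oplus\cE)\big/(\gamma,\iota)(\cV_d)\,,
\end{equation}
where $\gamma:\cV_d\to\cV_0$ is a homomorphism and $\iota:\cV_d\to\cE$ lifts the inclusion
$\cV_d\subset\cV_{d-1}$. By \eqref{nohom}, $\iota(\cV_d)$ is the only submodule of $\cE$
isomorphic to $\cV_d$. Thus $\cG=\cE/\iota(\cV_d)$ is well defined, and $X/\cV_0\cong\cG$.

\medskip\noindent\textbf{Step 4: removing $\gamma$.}
By \eqref{ext2} and \eqref{nohom}, $f$ extends uniquely to a map $h:\cE\to\cV_0$. We claim that
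$h\iota\neq0$. This claim only involves the block, and the translation equivalences preserve
it. Indeed, they preserve the Verma modules and commute with the reflection, so they preserve
$\cE$, and they preserve $h$ and $\iota$ up to scale. It is thus enough to prove the claim for
$(s,s')=(0,1)$, and to realize this block with $\ell=\ell'=\frac d2$.

In that case the exchange of the two factors gives $X=X^+\oplus X^-$. It acts on $H_0(\cM)$ by
$p\to-p$, so $H_0(X^+)=\lambda_0$. Hence $X^+=\cV_0$ and $X^-\cong\cG$. The module
$Z^-=Z\cap X^-$ is a block component of $\Lambda^2\cR^\circ_\ell$, so it is self-dual. Suppose
that $h\iota=0$. Then $h$ descends to a map $X^-\to\cV_0$ whose image has the factor $\cD_d$.
Since $X^-/Z^-$ has no such factor, while $Z^-$ has no factor $\cD_0$ or $\cD_1$, the image of
$Z^-$ is $\cD_d$. By self-duality, $\cG$ then has the submodule $\cD_d=\cV_d$. This is
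impossible, because $\Hom(\cV_d,\cV_1)=\Hom(\cV_d,\cD_{d-1})=0$. The claim is proved.

Return to general $\ell,\ell'$. As $\Hom(\cV_d,\cV_0)$ is one-dimensional, $\gamma=z\,h\iota$
for some $z\in\CC$. The automorphism $(\psi,e)\mapsto(\psi-z\,h(e),e)$ of $\cV_0\oplus\cE$
turns \eqref{XE} into $X\cong\cV_0\oplus\cG$.

Since $\cV_1$ embeds in $\cG$, the nilpotent part \eqref{Jordan} of $C$ remains nonzero on
$\cG$. As in Lemma~\ref{lem:E}, it follows that $\cG$ is indecomposable.

\medskip
All blocks have now been treated. Each contains at most one pair, and the pairs are finite in
number because $I$ is finite. Consider finally an unpaired $\cJ(s,t)$. It is irreducible if
$t\leq s$, so let $t>s$, \textit{i.e.} $u<\frac d2-1$. For odd $d$ it lies in a simple block,
since the types $\lambda_0,\lambda_1$ are then always paired. For even $d$ it is one of the
reducible modules $\cV_-,\cV_0,\cV_1$ if $u<0$. If $u\geq0$, it is $\cV_+$ or lies in a simple
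block, and is irreducible. This completes the proof of Proposition~\ref{prop:two}. \qed

\section{Proof for three or more singletons}\label{app:many}

\noindent\textbf{Verma flag.} As in Lemma~\ref{lem:kos}, $H_\bullet(\cM_n)$ is the Koszul
homology of the $n$ elements
\[
(p_1^2)^{\ell_1},\ \ldots,\ (p_{n-1}^2)^{\ell_{n-1}},\ \
\big((p_1+\cdots+p_{n-1})^2\big)^{\ell_n}
\]
of $\CC[p_1,\ldots,p_{n-1}]$. The first $n-1$ of them define a complete intersection supported
on a product of null cones, which is irreducible. The last one does not vanish identically
there, because $n-1\geq2$. The sequence is therefore regular. Hence $H_k(\cM_n)=0$ for $k>0$,
and $H_0(\cM_n)$ has the character \eqref{mult}. This gives the Verma flag. A partially
conserved current has $H_1\neq0$, so it cannot be a direct summand.

\medskip\noindent\textbf{Complete reducibility.} A module with a Verma flag is completely
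reducible if and only if all the Verma modules in the flag are irreducible. The condition is
necessary because they are indecomposable subquotients. It is sufficient because irreducible
Verma modules are self-dual and $\Ext^1(\cV(\lambda),\cV(\kappa)^\vee)=0$.

If $\Delta_0$ is a half-integer, all blocks are simple or short, and a Verma module is
reducible exactly when $\Delta<\frac d2$. The criterion follows, since $m(\Delta_0,0)=1$.

Let $\Delta_0$ be an integer. A type with first row $Y_1$ requires polynomials of degree at
least $Y_1$, so $\Delta\geq\Delta_0+Y_1$. If $\Delta_0\geq d-1$, this means $u\geq v_1$. The
Verma module is then $\cV_d$ or $\cV_+$, or lies in a simple block, so it is irreducible.
Suppose instead that $t=d-1-\Delta_0\geq1$. For a null vector $\zeta\neq0$, the polynomial
$(\zeta\cdot p_1)^s$ is nonzero in $H_0(\cM_n)$. Indeed, all the relations vanish when
$p_2=-p_1$ is null and the other momenta are zero, and $p_1$ can be chosen with
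$\zeta\cdot p_1\neq0$. The flag therefore contains $\cV(d+s-t-1,s)$ for every $s$. These
modules are reducible for $s\geq t$ and lie in infinitely many blocks. This proves
Proposition~\ref{prop:many1}.

\medskip\noindent\textbf{Indecomposable summands.} If all the factors are irreducible, $\cM_n$
is self-dual, so it is a direct sum of tilting modules. Soergel's character formula \cite{Soe}
states in our notation that the multiplicity of $\cV(\kappa)$ in a flag of $\cT(\lambda)$
equals the multiplicity of $\cD(\bar\lambda)$ in $\cV(\bar\kappa)$, where
$\overline{(\Delta,Y)}=(d-\Delta,Y^*)$. The bar exchanges the labels $\pm$ of a short block,
and acts as $j\to d-j$ on the labels of regular blocks. Together with Section~\ref{sec:cat},
this gives the flags listed in Proposition~\ref{prop:many2}.

Let $\tau$ denote the multiplicities of the tilting summands, with $\tau_{-1}=0$. Counting
Verma modules gives $m_-=\tau_-$ and $m_+=\tau_-+\tau_+$ in a short block. In a regular block
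it gives $m_j=\tau_j+\tau_{j-1}$ if $d$ is odd or $j<r$. For even $d$ the remaining equations
are
\begin{equation}
\begin{aligned}
m_r^\pm&=\tau_r^\pm+\tau_{r-1}\,,\\
m_{r+1}&=\tau_{r+1}+\tau_r^++\tau_r^-+\tau_{r-1}+\tau_{r-2}\,,\\
m_j&=\tau_j+\tau_{j-1}+\tau_{d-j}+\tau_{d-j-1}\qquad(j\geq r+2)\,.
\end{aligned}
\end{equation}
Since $\sigma_j=m_j-\sigma_{j-1}$, induction gives $\sigma_j=\tau_j$ if $d$ is odd or $j<r$.
For even $d$ it then gives $\sigma_r=\tau_r^++\tau_r^-+\tau_{r-1}$ and
$\sigma_j=\tau_j+\tau_{d-1-j}$ for $j>r$. These are the multiplicities of
Proposition~\ref{prop:many2}. \qed

\end{document}
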